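\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title{Beyond fourth-root cancellation over the squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{prop}{section}
\numberwithin{lemma}{section}

\newcommand{\mm}{\mathsf{m}}
\newcommand{\mt}{\mathsf{t}}

\begin{document}

\begin{abstract}
Aymone conjectured that if a multiplicative function is supported on the squarefree integers and equals $\pm1$ at the primes, then its partial sums are $\Omega(x^{1/4-\epsilon})$ for every $\epsilon>0$. Assuming the Riemann hypothesis, we disprove this by constructing such a function with partial sums $O(x^{1/4-\kappa})$ for a fixed $\kappa>0$. The smallest exponent previously known was $1/3+\epsilon$, under the generalized Riemann hypothesis.
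\end{abstract}

\maketitle

\section{Introduction and statement of results}

Tao's solution of the Erd\H{o}s discrepancy problem \cite{Tao} shows that a completely multiplicative function $g(n)$ with values $\pm1$ has unbounded partial sums, although these may grow as slowly as $\log x$. Aymone \cite{Ay1}, \cite{Ay2} asked what happens when the sum is restricted to the squarefree integers. In his terminology, $f(n)=\mu^2(n)g(n)$ \emph{resembles the M\"obius function}, and the problem is to decide how small
\[S_f(x):=\sum_{n\leq x}f(n)\]
can be. Klurman, Mangerel, Pohoata, and Ter\"av\"ainen \cite{KMPT} proved that $S_f(x)$ is always unbounded. In the other direction, Aymone \cite{Ay1} gave examples with $S_f(x)=o(x^{1/2})$, and with $S_f(x)\ll x^{2/5+\epsilon}$ under the Riemann hypothesis. Liu \cite{Liu} lowered the exponent to $1/3+\epsilon$ under the generalized Riemann hypothesis.

These examples come from real characters $\chi$. Up to finitely many Euler factors, the Dirichlet series of $\mu^2\chi$ is $L(s,\chi)/\zeta(2s)$, and the zeros of $\zeta(2s)$ stand in the way of any exponent below $1/4$. Since characters are thought to be extremal in problems of this kind, Aymone was led to the following conjecture (see \cite{Ay2}, and \cite{ABM}, \cite{Bueno} for the $k$-free analogue).

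\begin{conjecture}
\label{conj}
If $f(n)$ resembles the M\"obius function, then $S_f(x)=\Omega(x^{1/4-\epsilon})$ for every $\epsilon>0$.
\end{conjecture}

We show that Conjecture \ref{conj} is incompatible with the Riemann hypothesis.

\begin{theorem}
\label{thm:main}
Assume the Riemann hypothesis. There is a completely multiplicative function $g:\mathbb{N}\to\{\pm1\}$ such that, for all $x\geq1$,
\[\sum_{n\leq x}\mu^2(n)g(n)\ll x^{\frac14-10^{-11}}.\]
\end{theorem}

\noindent\emph{Three remarks:}
\begin{enumerate}
\item We have not been able to remove the Riemann hypothesis. It is used only in Lemma \ref{lem:poor}, chiefly to show that very few intervals of length slightly less than $x^{1/2}$ are deficient in primes. The unconditional bounds for the number of such intervals, due to J\"arviniemi \cite{Jar}, are too weak for our argument. We have made no effort to optimize the exponent.
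\item Our function does not come from a character. We start from random signs, and bias the primes of each short interval so as to cancel the sum over that interval. With intervals of length $x^h$ this can give at best the exponent $h/2$. The Riemann hypothesis supplies primes in all such intervals only for $h>1/2$, so this idea alone stops at $1/4$. To go further we take $h<1/2$, and repair each interval that lacks primes by revising the signs of much smaller primes.
\item Once biased, the signs are no longer independent, and most of the work lies in showing that cancellation persists in every short interval. For this we iterate a noncommutative martingale inequality, a method that goes back to Haagerup and Pisier \cite{HP} and is developed in \cite{BLNH}.
\end{enumerate}

In Section \ref{sec:construction}, we construct $g(n)$ and deduce Theorem \ref{thm:main} from two estimates for sums over short intervals, Propositions \ref{prop:meansquare} and \ref{prop:pointwise}. These are proved in Section \ref{sec:windows}.

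\section{The construction: Theorem \ref{thm:main}}
\label{sec:construction}

Throughout, we put
\[\delta=10^{-5},\qquad h=\tfrac12-\delta,\qquad \theta=\tfrac14-\tfrac13\delta^2,\]
and we let $c\in(0,\delta^3]$ be a sufficiently small absolute constant. Let $X_j=2^{a_j}$, where $a_{j+1}=\lfloor(1+c)a_j\rfloor$ and $a_0$ is a sufficiently large integer. For $j\geq1$, we call $(X_j,X_{j+1}]$ \emph{stage $j$}.

The letter $Y$ denotes a power of $2$. For $Y\geq X_1$, we cut $(Y,2Y]$ into equal intervals whose length is the power of $2$ in $[Y^h,2Y^h)$, and call these \emph{windows} or \emph{$1$-windows}. Replacing $h$ by $0.7$, $0.9$, and $1$ gives the $2$-, $3$-, and $4$-windows. These partitions are nested.

\subsection{Reduction to a single stage}

With $\lambda(n)$ denoting the Liouville function, define, for $n$ in stage $j$,
\[\ell(n):=\sum_{\substack{ab=n\\ b>X_j}}\lambda(a)\mu^2(b).\]
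Given a real completely multiplicative $g(n)$ and an interval $I$ inside a stage, write
\[S(y):=\sum_{n\leq y}\mu^2(n)g(n),\qquad B(I):=\sum_{n\in I}\ell(n)g(n).\]
Since $\lambda g$ is the Dirichlet inverse of $\mu^2g$, for $y$ in stage $j$ we have
\begin{equation}
\label{eq:identity}
S(y)-S(X_j)=\sum_{a<y/X_j}\mu^2(a)g(a)\,B\big((X_j,y/a]\big).
\end{equation}
There are at most $X_j^c$ terms here, so it is enough to make $B$ small.

\begin{lemma}
\label{lem:ell}
Let $n$ lie in stage $j$. Then $|\ell(n)|\leq\tau(n)$, and if $\ell(n)\neq0$ and $k^2\mid n$, then $k\leq X_j^c$. If $n=a_0n_0$, where $n_0>X_j$ is squarefree with all prime factors exceeding $X_j^c$, then $\ell(n)=1$ if $a_0=1$, and $\ell(n)=0$ otherwise.
\end{lemma}

\begin{proof}
In each nonzero term of $\ell(n)$, we have $a\leq X_j^c$ and $b$ squarefree, so $k^2\mid n$ forces $k\mid a$. For $n=a_0n_0$, the values of $a$ which occur are exactly the divisors of $a_0$, so $\ell(n)=(\lambda*\mu^2)(a_0)$.
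\end{proof}

In particular, within stage $j$ a prime $p>X_j$ affects $B$ only through the term $g(p)$.

\subsection{Windows with few primes}

We call an interval of length $L$ at scale $T$ \emph{poor} if it contains fewer than $L/(2\log T)$ primes. For windows in $(Y,2Y]$, the scale is $Y$.

\begin{lemma}
\label{lem:poor}
Assume the Riemann hypothesis. If $2\leq L\leq T$, a family of disjoint poor intervals of length $L$ in $(T,3T]$ has $\ll TL^{-2}\log^2T$ members.
\end{lemma}

\begin{proof}
Selberg's estimate (\cite{Selberg}, \cite{SV}) states that
\[\int_T^{3T}|\vartheta(y+L')-\vartheta(y)-L'|^2\,dy\ll TL'\log^2T\qquad(1\leq L'\leq T).\]
With $L'=3L/4$ and $T$ large, the integrand is $\gg L^2$ on the first quarter of each poor interval.
\end{proof}

Thus no $2$-window or $3$-window is poor, and stage $j$ has at most $X_j^{3\delta}$ poor windows, each of length at most $X_j^{1/2}$. The next proposition provides the primes used to repair them. For the rest of this subsection, we write
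\[X=X_j,\qquad P=X^{0.51},\qquad z=X^{0.003},\qquad w=X^{-0.494}.\]

\begin{prop}
\label{prop:repair}
To each poor window $J$ of stage $j$ we can attach a set $\mathcal{R}_J$ of $\gg|J|/\log^2X$ triples $(m,p,p')$, where $p<p'$ are primes in $(P,3P]$ and $mp\in J$, with the following properties. We call the primes $p,p'$ the \emph{repair primes} of stage $j$, and $m$ their \emph{cofactor}.
\begin{enumerate}
\item The repair primes are all distinct. We have $\ell(mp)=1$, and $\ell(n)=0$ for every other multiple $n$ of $p$ or $p'$ in a poor window of stage $j$.
\item For $y\leq X$, the number of choices of $J$, of $(m,p,p')\in\mathcal{R}_J$, and of an integer $k$ with $kp\leq y<kp'$ is $\ll X^{0.498}(y/X)^{1/4}$.
\item Let $I\subset(Y,2Y]$ be a window, with $Y\geq X$. Say that $n\in I$ is \emph{aligned} with a repair prime $q$ of cofactor $m$ if $Y\leq X^{1.005}$ and $mq\mid n$. The number of $n\in I$ divisible by a repair prime of stage $j$ with which they are not aligned is $\ll|I|X^{-0.002}$.
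\end{enumerate}
\end{prop}

We need two lemmas. The first is in the spirit of Ramachandra's work \cite{Ram} on large prime factors in short intervals. An integer is \emph{rough} if it has no prime factor less than $z$.

\begin{lemma}
\label{lem:rough}
Every window $J$ of stage $j$ contains $\gg|J|/\log^2X$ integers $mp$ with $p\in(P,2P]$ prime and $m$ rough and squarefree.
\end{lemma}

\begin{proof}
Granville and Ramar\'e \cite[Theorem 9]{GR} prove that, for $P\leq\frac15t^{3/5}$,
\[\sum_{P<n\leq2P}\Lambda(n)e^{2\pi it/n}\ll P\,(tP^{-5/2})^{1/12}\log^3P.\]
For $X^{0.99}\leq t\leq X^{1.02+c}$, this is $\ll X^{0.489}$. The Erd\H{o}s--Tur\'an inequality with $X^{0.02}$ frequencies, applied at both endpoints of $J$, therefore gives
\[\sum_{P<p\leq2P}\log p\cdot\#\{m:\ mp\in J,\ d\mid m\}=\frac{|J|}{d}\sum_{P<p\leq2P}\frac{\log p}{p}+O(X^{0.49})\]
for $d\leq z^3$. The errors total $O(X^{0.499})$, so the linear sieve with level $z^3$ produces $\gg|J|/\log^2X$ pairs with $m$ rough. An element of $J$ has at most one prime factor in $(P,2P]$, so only $O(|J|/z+X^{1/4})$ of these pairs have $m$ not squarefree.
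\end{proof}

By Pick's theorem, if a convex set in the plane contains $N$ lattice points which are not all collinear, then its area is at least $N/6$.

\begin{lemma}
\label{lem:lattice}
For $\gamma,M>0$, the number of pairs of positive integers $(m,k)$ with $m\leq2M$ rough, $m\nmid k$, and $|k/m-\gamma|\leq w\gamma$ is
\[\ll w\gamma M^2+M\min(1/z,\gamma).\]
\end{lemma}

\begin{proof}
These points and the origin lie in a triangle of area $4w\gamma M^2$. If they are collinear, then $k/m$ is a fixed reduced fraction $a/b$ with $b>1$ and $b\mid m$. Hence $b\geq z$ and $1/b\leq2\gamma$, and there are at most $2M/b$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repair}]
Let $x_J$ be the left endpoint of $J$, and put $M=x_J/P$, so that $wM\leq X^{-0.004+c}$. We start from the pairs $(m,p)$ of Lemma \ref{lem:rough}. Each $m$ occurs in $O(|J|/M)$ of them.

First discard the pairs for which some $kp$ with $m\nmid k$ lies in a poor window $J'$ of the stage. By Lemma \ref{lem:lattice} with $\gamma=x_{J'}/x_J$, summed over $J'$, these number $\ll|J|X^{3\delta}/z$. For the remaining pairs, Lemma \ref{lem:ell} gives the assertions of (1) that concern $p$. In particular, these primes are distinct.

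Next, cut $(P,3P]$ into blocks of length $G=X^{0.015}$. Since $MG/P\leq1$, a block contains only $O(|J'|/M)$ primes with a multiple in a given window $J'$ of the stage, where $M$ now refers to $J'$. Discard $(m,p)$ if the block following that of $p$ is poor at scale $P$. By Lemma \ref{lem:poor}, this removes $\ll|J|X^{-0.01}\log^2X$ pairs. Each block has $O(X^{0.011})$ primes with a multiple in some poor window of the stage. We may therefore choose, injectively, for each remaining $p$ a prime $p'$ in the following block with no such multiple. This proves (1).

In (2), we have $k<m$, because $mp>X$, and $|k/m-\gamma|\leq w\gamma$ with $\gamma=y/x_J$. By Lemma \ref{lem:lattice}, each $J$ contributes
\[\ll|J|\big(wM\gamma+z^{-3/4}\gamma^{1/4}\big)\ll X^{0.49775}(y/X)^{1/4}.\]

For (3), note that there are at most $2X^{1/2+3\delta}$ repair primes, each dividing at most $|I|/P+1$ elements of $I$. This suffices if $Y>X^{1.005}$. Otherwise, write $n=kq$ with $m\nmid k$, and apply Lemma \ref{lem:lattice} with $\gamma=x_I/x_J$. Each $k$ accounts for $O(|I|P/Y)$ values of $n$, so each $J$ contributes $\ll|I|(wM+X^c/z)$.
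\end{proof}

\subsection{Choosing the signs}
\label{subsec:signs}

We begin with $g(p)=0$ for all $p$, and modify these values in a sequence of steps, always extending $g$ completely multiplicatively. The modulus $|g(p)|$ is deterministic at all times. To \emph{enlarge $g(p)$ by $\pi$ with drift $b$}, where $|b|\leq\pi$, is to replace it by a random value $\pm(|g(p)|+\pi)$ of mean $g(p)+b$. Within a step these choices are conditionally independent. If $g_s$ is the function after step $s$, we thus have
\begin{equation}
\label{eq:step}
g_s(p)=g_{s-1}(p)+b_s(p)+\xi_s(p).
\end{equation}
The \emph{innovations} $\xi_s(p)$, ordered by $s$ and then by $p$, are martingale differences. They are bounded by $2$, and have conditional variance at most $4\pi$.

For $p\in(Y,2Y]$, let $\pi_1=Y^{-1/4+\delta}$, $\pi_2=Y^{-0.46}$, and $\pi_3=Y^{-0.66}$. Let $r_p=1-X_j^{-1/4+2\delta}$ if $p$ is a repair prime of stage $j$, and let $r_p=1$ otherwise. The ranges $(P,3P]$ of different stages are disjoint, so this is unambiguous. In an initial step, we enlarge $g(p)$ by $r_p$ with no drift for all $p\leq X_1$. Then, for $j=1,2,\dots$, we take five steps.

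\begin{itemize}
\item \emph{Step (0).} For each $p$ in stage $j$, enlarge $g(p)$ by $r_p-\pi_1-\pi_2-\pi_3$ with no drift.
\item \emph{Step (R).} For each poor window $J$ of stage $j$ and each $(m,p,p')\in\mathcal{R}_J$, enlarge $g(p)$ and $g(p')$ by $X_j^{-1/4+2\delta}$, with drifts
\[-\frac{g(m)B(J)}{|\mathcal{R}_J|}\qquad\text{and}\qquad\frac{g(m)B(J)}{|\mathcal{R}_J|}\]
respectively.
\item \emph{Steps (1), (2), (3).} In step $(i)$, enlarge $g(p)$ by $\pi_i$ for each $p$ in stage $j$. If $J$ is the $i$-window containing $p$, the drift is $-B(J)/\#\{\text{primes in }J\}$, unless $J$ is poor, when it is $0$.
\end{itemize}

The drifts are computed from the function as it stands before the step. Each prime is modified finitely often, and ends with the value $\pm1$. In step (R) we have $m<P$, so $g(m)$ already has its final value $\pm1$.

We \emph{abandon} the construction, and set all later drifts and innovations to $0$, as soon as one of the following conditions fails. Here $(Y,2Y]$ runs over the dyadic ranges of stage $j$, $X=X_j$, and
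\[\epsilon_j:=2c-1/\log\log X_j\in[c,2c).\]
\begin{enumerate}
\item[(a)] Just before steps (R) and (1), $|B(I)|\leq Y^\theta$ for every subinterval $I$ of a window in $(Y,2Y]$.
\item[(b)] Just before step (1), $\sum_JB(J)^2\leq Y^{1+\epsilon_j}/(2\log Y)$, the sum being over the windows in $(Y,2Y]$.
\item[(c)] The innovations of step (R) satisfy, for all poor $J$ and all $y\leq X$,
\[\Big|\sum_{(m,p,p')\in\mathcal{R}_J}g(m)\xi(p)\Big|\leq X^{0.126},\quad\Big|\sum_q\xi(q)S(y/q)\Big|\leq X^{0.126}\max_{t\leq y/P}|S(t)|.\]
\item[(d)] For $i=1,2,3$, the innovations of step $(i)$ satisfy $|\sum_{p\in I}\xi(p)|\leq Y^{0.23}$ for every subinterval $I$ of an $(i+1)$-window in $(Y,2Y]$.
\end{enumerate}

We must check that the drifts are admissible. For steps (R) and (1), this follows from (a). By Proposition \ref{prop:repair}(1) and (c), step (R) leaves $|B(J)|\leq X^{0.126}$ on each poor window. On an $i$-window which is not poor, step $(i)$ replaces $B(J)$ by a sum of innovations. Hence, by (d), after step $(i)$ we have
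\begin{equation}
\label{eq:unions}
|B(I)|\leq2Y^{0.23}
\end{equation}
whenever the interval $I$ is a union of $i$-windows inside one $(i+1)$-window. This makes the drifts of steps (2) and (3) admissible.

We also record that, with $p$ ranging over $(Y,2Y]$ in the first sum,
\begin{equation}
\label{eq:drifts}
\begin{aligned}
&\text{step (1):}&&|b_s(p)|\leq2p^{-1/4+\delta},&&\textstyle\sum_pb_s(p)^2\leq Y^{1-h+\epsilon_j};\\
&\text{steps (2), (3):}&&|b_s(p)|\leq2p^{-0.46};\\
&\text{step (R):}&&|b_s(p)|\leq p^{-0.46},&&\textstyle\sum_pb_s(p)^2\leq X^{8\delta}.
\end{aligned}
\end{equation}

The two estimates on which the theorem rests are the following.

\begin{prop}
\label{prop:meansquare}
For each $Y$, the probability that the construction is abandoned because \textup{(b)} fails is at most $Y^{-10}$.
\end{prop}

\begin{prop}
\label{prop:pointwise}
For each $I\subset(Y,2Y]$, the probability that the construction is abandoned because \textup{(a)} fails for $I$ is at most $Y^{-10}$.
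\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

By Bernstein's inequality, each inequality in (c) and (d) fails with probability at most $X_j^{-10}$. Together with Propositions \ref{prop:meansquare} and \ref{prop:pointwise}, this shows that with positive probability the construction is never abandoned. Fix such an outcome.

Suppose that, before step $(i)$, we have $B(I)\ll Y^\theta$ on subintervals of $i$-windows, as is the case for $i=1$. The step changes these sums by $O(Y^\theta)$, so by \eqref{eq:unions} the same bound holds afterwards on subintervals of $(i+1)$-windows. At the end of stage $j$, then, $B(I)\ll X_{j+1}^\theta$ for every interval $I$ in the stage. With $\theta_0=\frac14-\frac1{10}\delta^2$, it follows from \eqref{eq:identity} that at that time
\begin{equation}
\label{eq:increment}
|S(y)-S(X_j)|\leq X_j^{\theta_0-c}\qquad(X_j<y\leq X_{j+1}).
\end{equation}

Let $A_j=\sup_{1\leq y\leq X_j}|S(y)|y^{-\theta_0}\geq1$, computed at the start of stage $j$. For $y\leq X=X_j$, the only step of this stage which alters $S(y)$ is (R). As $P^2>X$, the change is
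\[\sum_q\big(b(q)+\xi(q)\big)S(y/q).\]
The drifts at $p$ and $p'$ are opposite, so by Proposition \ref{prop:repair}(2) they contribute $\ll y^{1/4}X^{-0.002+2\delta}$. By (c), the innovations contribute at most $X^{0.126}A_j(y/P)^{\theta_0}$. Both are $\ll A_jy^{\theta_0}X^{-0.001}$. Combining this with \eqref{eq:increment}, we find that
\[A_{j+1}\leq A_j\big(1+O(X_j^{-c})\big),\]
so the $A_j$ are bounded. Each $S(y)$ eventually stops changing, and the theorem follows. \qed

\section{Sums over windows: Propositions \ref{prop:meansquare} and \ref{prop:pointwise}}
\label{sec:windows}

By \eqref{eq:step}, $B(I)$ is a polynomial in the drifts and the innovations. We regard the drifts as arbitrary vectors satisfying \eqref{eq:drifts}, and obtain cancellation from the norms of matrices formed from the innovations. The tool for this is the following form of the iteration of \cite{HP}, \cite{BLNH}.

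\begin{lemma}
\label{lem:chaos}
Let $\xi_1,\xi_2,\dots$ be real martingale differences bounded by $2$. Let $K(a,a';i_1,\dots,i_k)$ be a deterministic array, supported on $i_1<\dots<i_k$, with at most $W$ nonzero entries, and let $Z$ be the matrix
\[Z_{a,a'}=\sum_{i_1,\dots,i_k}K(a,a';i_1,\dots,i_k)\,\xi_{i_1}\cdots\xi_{i_k}.\]
A \emph{flattening} of $K$ is a matrix obtained by adjoining some of the indices $i_t$ to the row index $a$, and the others to the column index $a'$. If every flattening has operator norm at most $F$, then for $q\geq2$,
\[(\mathbb{E}\|Z\|^q)^{1/q}\leq(Cq)^kW^{1/q}F,\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\|Z\|_q=(\mathbb{E}\operatorname{tr}|Z|^q)^{1/q}$. The inequality of Pisier and Xu \cite{PX}, with the constant of \cite{JX}, states that matrix martingale differences $d_i$ satisfy
\[\Big\|\sum d_i\Big\|_q\ll q\max\Big(\Big\|\Big(\sum d_id_i^*\Big)^{1/2}\Big\|_q,\ \Big\|\Big(\sum d_i^*d_i\Big)^{1/2}\Big\|_q\Big).\]
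Grouping by $i=i_k$, we have $Z=\sum_i\xi_iZ_i$ with $Z_i$ predictable. Since $\xi_i^2\leq4$, we get $\|Z\|_q\ll q\max(\|Z'\|_q,\|Z''\|_q)$, where $Z'$ and $Z''$ are the block row and block column formed by the $Z_i$. These have the same form as $Z$, with degree $k-1$. After $k$ iterations we reach the flattenings, which have rank at most $W$.
\end{proof}

We shall bound flattenings by Schur's test: the square of the norm is at most the largest absolute row sum times the largest absolute column sum. We write $\bar b(p)=\sum_s|b_s(p)|$, and extend this multiplicatively to squarefree integers.

\subsection{Proof of Proposition \ref{prop:meansquare}}

Just before step (1) of stage $j$, only primes up to $X_j$ have received any drift. Put $\epsilon'=(\epsilon_{j-1}+\epsilon_j)/2$. As $\epsilon_{i+1}-\epsilon_i\asymp c(\log\log X_i)^{-2}$, the bounds \eqref{eq:drifts} give $\sum_p\bar b(p)^2p^{-(1-h+\epsilon')}\ll1$, and so
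\begin{equation}
\label{eq:euler}
\sum_{d\leq D}16^{\omega(d)}\bar b(d)^2\ll D^{1-h+\epsilon'}.
\end{equation}

Let $k^2$ be the largest square dividing $n$, so that $g(k^2)$ is deterministic, and expand $g(n/k^2)$ by \eqref{eq:step}. This gives $n=k^2md$, where each prime of $d$ contributes its total drift, and each prime of $m$ contributes one of its at most five innovations. Fix $\omega(m)=r$ and dyadic ranges $k\asymp K$, $m\asymp M$, $d\asymp D$. The corresponding part of the vector $(B(J))_J$ is the image of a vector with entries at most $4^{\omega(d)}\bar b(d)$ under a matrix of the kind in Lemma \ref{lem:chaos}. The rows of this matrix are the windows, its columns are the $d$, and its coefficients are at most $\tau(k^2)2^{r-\omega(d)}$.

A flattening splits $m$ as $m_1m_2$, and we divide it further into pieces with $m_1\asymp M_1$. The rows, which fix $J$ and $m_1$, have sums $\ll20^rK^{c/2}(Y^h/M_1+1)$. The columns, which fix $d$ and $m_2$, have sums $\ll20^rK^{1+c/2}M_1$.

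Take $q=(\log\log Y)^3$. We have $(Cq)^{O(r)}\leq M^{c/2}\exp(q^{O_c(1)})$. By Lemma \ref{lem:chaos}, Markov's inequality, and \eqref{eq:euler}, outside an event of probability $Y^{-10}$ we have
\[\sum_JB(J)^2\leq Y^{O(1/q)}\max_{K^2MD\asymp Y}K^{1+c}M^{c/2}D^{1-h+\epsilon'}(Y^h+M)\leq Y^{1+\epsilon'+O(1/q)}.\]
In the last step, we used that $1+c\leq2(1-h)$ and $\epsilon'\geq c$. Since $1/q=o(\epsilon_j-\epsilon')$, this implies (b). \qed

\subsection{Proof of Proposition \ref{prop:pointwise}}

We now write $x$ for the scale of the given interval $I$. In this subsection, constants implied in exponents are absolute. Treating every drift as arbitrary would lose too much here. We therefore replace the largest drifts by their definitions, repeatedly, and bound only the rest by \eqref{eq:drifts}.

\subsubsection*{The expansion}
Let $\epsilon>0$ be small in terms of $c$. We expand $B(I)$ as a sum of terms, each attached to a rooted tree whose nodes $v$ carry integers $n_v$. At first, the tree is a single node carrying some $n\in I$. The prime factors of the $n_v$, counted with multiplicity, are \emph{occurrences}. An occurrence of $p$ is \emph{active} while it stands for a factor $g_s(p)$.

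We go through the steps $s$ in reverse order, and through the primes $p$ modified in step $s$ in decreasing order. By some fixed rule, we \emph{pair} off the active occurrences of $g_s(p)$ until at most one is left, and replace each pair by the constant $g_s(p)^2$. We expand the remaining occurrence, say in node $v$, by \eqref{eq:step}. It stays active, or becomes an innovation, or becomes a drift. A drift is \emph{kept} as a factor of the term, except in the following two situations, where it is \emph{opened}.
\begin{itemize}
\item The step is (1), (2), or (3), and $p>x^\epsilon$. Moreover, either $v$ has no child, or it has one child, and the factor already opened times $p$ is at most $n_v^{1-c}$. The \emph{opened factor} is $p$.
\item The step is (R), $n_v$ is aligned with $p$, and $mp>x^\epsilon$, where $m$ is the cofactor. All other primes of $n_v$ are less than $P$, so they are still active and $v$ has no child. We cancel the occurrences making up $m$ against the factor $g(m)$ in the drift. The opened factor is $mp$.
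\end{itemize}
In either situation we are left with $B(J)$, evaluated at $g_{s-1}$, times a constant which is $O(\log^2x/|J|)$. We write out $B(J)$, and its variable becomes a new child of $v$, comparable in size to the opened factor. The expansion is deterministic, and it is valid if the construction has not yet been abandoned. At the end no occurrence is active, and the innovations in each term are distinct.

The depth of the tree is $O(c^{-1}\log(1/\epsilon))$, since only that many steps involve scales between $x^\epsilon$ and $x$. A node has at most two children, and $2^c(1-c)^{1-c}\leq1$. By concavity, the sum of $(\log n_v)^{1-c}$ over the leaves is thus at most $(1+o(1))(\log x)^{1-c}$. The number $V$ of nodes is therefore $O(c^{-1}\epsilon^{c-1}\log(1/\epsilon))$, and we fix $\epsilon$ so small that $V\epsilon\leq c$.

\subsubsection*{Types}
In each node, take the kept primes in decreasing order, and put each on whichever of two \emph{sides} has the smaller product so far. The \emph{size} of a divisor $e$ of $n_v$ is $\log e/\log n_v$. We use the following sizes, omitting the subscript $v$ when possible:
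\begin{itemize}
\item $\sigma$ for the product of the opened factors, and $\rho=1-\sigma$;
\item $\alpha$ for the product of the primes that became innovations;
\item $\beta=\beta_1+\beta_2$ for the product of the kept primes, split by side;
\item $\upsilon\leq\beta$ for the product of those kept in a step (R), which we call \emph{R-primes}, and $\upsilon_0$ for the largest R-prime (with $\upsilon_0=0$ if none exceeds $x^\epsilon$);
\item $2\eta$ for the product of the occurrences paired within the node.
\end{itemize}
By Lemma \ref{lem:ell}, $\eta\leq c$. We sort the terms into $x^{o(1)}$ \emph{types}. A type fixes the shape of the tree, the number of innovations, the dyadic ranges of the $n_v$ and of all these products, the dyadic range of the product paired between any two given nodes, and which of the cases below each node is in. It suffices to treat one type, and within it we may regard the sizes as constant.

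Call a node \emph{upper} if it and all its ancestors have $\alpha<2\delta$, and \emph{lower} otherwise. Order the nodes so that the upper nodes come first and parents precede children. Let $\kappa$ be the size of the product $C_v$ of the occurrences in $v$ that are paired with earlier nodes, and put $\nu=\alpha+2\kappa+2\eta$. Then
\begin{equation}
\label{eq:total}
\alpha+\beta+\kappa+2\eta\leq\rho,\qquad\sum_v(\beta+\nu)\log n_v=\sum_v\rho\log n_v=\log x+O_V(1).
\end{equation}
At each node we shall ignore factors $n_v^{O(c\rho)}x^{O(\epsilon)}$, and the corresponding errors in inequalities between sizes. By \eqref{eq:total}, these factors multiply to $x^{O(c)}$.

We always count terms one node at a time, in the order just fixed. Given the earlier nodes, $n_v$ is averaged over a window, or a union of windows, with weights $x^{o(1)}$. There are $x^{o(1)}$ choices for $C_v$, as it divides the product of the earlier integers, and $x^{o(1)}$ ways to assign roles to the occurrences. The root contributes an additional factor $O(x^h)$.

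Each node is in one of three cases.
\begin{itemize}
\item \emph{Case A:} $\rho\leq1/3$.
\item \emph{Case B:} $\rho>1/3$, and some prime $p>x^\epsilon$ was kept in a step (1), (2), or (3) when the node had exactly one child.
\item \emph{Case C:} all other nodes.
\end{itemize}
A prime of stage $i$ is at most $X_i^{1+c}$, and any factor opened before we reach its steps (1), (2), (3), or during them, exceeds $X_i$. So, up to the errors we ignore, in Case B the kept part is the single prime $p$, with $\beta=\rho\leq1/2$ and $\nu=0$. In particular, $\alpha\leq c$. In Case C, every kept prime which is not an R-prime has size at most $\sigma/2$.

\subsubsection*{Two bounds for a node}
We first estimate a node without using any cancellation.

\begin{lemma}
\label{lem:trivial}
Given the earlier nodes, the average over a window of the absolute value of the product of the drifts kept at $v$ is at most $n_v^{\mt-\frac h2(\beta+\nu)}$, where
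\[\mt=\tfrac h2\nu\ \text{ in Case A},\qquad\mt=0\ \text{ in Case B},\qquad\mt=\tfrac h2\alpha+\delta^2\ \text{ in Case C}.\]
\end{lemma}

\begin{proof}
Let the window be $(y,y+H]$, so that $H\asymp y^h$. By \eqref{eq:drifts}, we have
\begin{equation}
\label{eq:l2}
\sum_{d\leq D}\bar b(d)^2\ll D^{1-h+2c},\qquad\bar b(d)\ll d^{-h/2+\delta/2+c}.
\end{equation}
In Case A, the kept part is less than $H$, and $\sum_{d\asymp D}\bar b(d)/d\ll D^{-h/2+c}$ gives the claim.

In Case C, we bound the drift of an R-prime $p$ by $p^{-h/2}$. Suppose that $\kappa\leq h$. From the other kept primes, greedily form two coprime products $e_1,e_2$, each of size at most $h-\kappa$. What is left over, if anything, has size at most
\[\beta-2(h-\kappa-\sigma/2)\leq2\delta+\kappa,\]
and we bound it pointwise. The proportion of the window divisible by $C_ve_i$ is $O(1/(C_ve_i))$. The Cauchy--Schwarz inequality and \eqref{eq:l2} thus give the exponent $-\kappa-\frac h2\beta+\frac\delta2(2\delta+\kappa)$. If $\kappa>h$, the pointwise bound gives $-h-\frac h2\beta+\frac\delta2\beta$, where $\beta\leq1-\kappa$. Both exponents are at most $\delta^2-\frac h2\beta-h\kappa$, as required.

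In Case B, let $p\in(Q,2Q]$. If $Q\leq H$, we argue as in Case A, so suppose that $H<Q\leq y^{1/2+c}$. The pointwise bound suffices for the drifts of steps (2) and (3), so we consider step (1). Cut the windows in $(Q,2Q]$ into pieces of equal length $L\asymp y^{1/10}$. For $a$ in the piece starting at $a_0$, the lattice points $(a,k)$ with $y<ak\leq y+H$ lie in a parallelogram of width $L$, height $O(H/Q)$, and slope $-y/a_0^2$. Call the piece exceptional if there are more than $C_0LH/Q$ such points, where $C_0$ is large. The points are then collinear, so $y/a_0^2$ is within $O(1/L)$ of a fraction with denominator $O(Q/H)=O(y^{2\delta})$. There are $O(y^{6\delta})$ such fractions, so the exceptional pieces have total length $\ll Qy^{8\delta}/L\leq Hy^{-0.09}$. Their contribution is negligible by the pointwise bound.

The drift is constant on the primes of a window, and vanishes on poor windows. The other pieces therefore contribute $\ll Q^{-1}\log Q\sum_{Q<p\leq2Q}|b_s(p)|\ll Q^{-h/2+2c}$ to the average.
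\end{proof}

Next we estimate nodes using Lemma \ref{lem:chaos}. The sum of all terms of our type is a bilinear form. Its first vector is indexed by the drifts kept on the first sides of the nodes, and has their products as entries, and its second vector is the same for the second sides. By \eqref{eq:drifts}, the analogue of the first bound in \eqref{eq:l2} for R-primes is $O(D^{20\delta})$. The product of the norms of the two vectors is thus at most
\[\prod_vn_v^{\frac{1-h}2(\beta-\upsilon)+10\delta\upsilon}.\]

A flattening distributes the innovations between the sides. We cut it into $x^{o(1)}$ pieces, on each of which this splits every $\alpha$ in a fixed way as $\alpha_1+\alpha_2$. A row (for $i=1$) or column (for $i=2$), together with the earlier nodes, prescribes a divisor $e$ of $n_v$ of size $\alpha_i+\beta_i+\kappa$, up to $x^{o(1)}$ choices. Moreover, $k^2e\mid n_v$ for some $k$ of size $\eta$. If $\upsilon_0>0$, then $n_v$ is also divisible by a repair prime with which it is not aligned. By Proposition \ref{prop:repair}(3), the proportion of a window meeting these conditions is at most $n_v^{-E_i}$, where
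\[E_i=\max\big(\min(L_i,h-\eta),\ 0.003\,\upsilon_0\big),\qquad L_i=\alpha_i+\beta_i+\kappa+\eta.\]
Note that $L_1+L_2=\beta+\nu$. By Schur's test, node $v$ contributes in all a factor $n_v^{\mm-\frac h2(\beta+\nu)}$, where
\begin{equation}
\label{eq:m}
\mm=\max_{\alpha_1+\alpha_2=\alpha}\Big(\frac\beta2+\frac h2\nu-\Big(\frac{1-h}2-10\delta\Big)\upsilon-\frac{E_1+E_2}2\Big).
\end{equation}

Alternatively, we may fix the data of the upper nodes, apply this argument to the lower nodes alone, and then sum over the upper nodes by Lemma \ref{lem:trivial}. Altogether we use $x^{O(V)}$ matrices, each with $x^{O(V)}$ coefficients and of degree $o(\log x)$. We apply Lemma \ref{lem:chaos} to all of them with a large fixed $q$. By \eqref{eq:total}, outside an event of probability $x^{-20}$, the terms of our type sum to at most
\begin{equation}
\label{eq:two}
x^{h/2+O(c)}\min\Big(\prod_vn_v^{\mm_v},\ \prod_{v\text{ upper}}n_v^{\mt_v}\prod_{v\text{ lower}}n_v^{\mm_v}\Big).
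\end{equation}
Neither bound is adequate alone, but a weighted geometric mean of the two is.

\begin{lemma}
\label{lem:node}
Let $\Gamma=h\delta+(1-h)\delta^2$. Every node satisfies $\mm\leq\delta\rho$, and
\[\mm+\delta\sigma\leq\Gamma\quad\text{if }\alpha\geq2\delta,\qquad\qquad h\mm+(1-h)\mt\leq\Gamma\rho\quad\text{if }\alpha<2\delta.\]
\end{lemma}

\begin{proof}
In Case A, we have $E_i\geq L_i$, so $\mm\leq-\frac{1-h}2\nu$, and the claims follow. In Case B, we have $\alpha<2\delta$, $\mt=0$, and $\mm\leq\frac12\max(\rho-h,0)\leq\delta\rho$, since $\rho\leq1/2$.

In Case C we may ignore $\eta$. We claim that one of the bounds
\begin{equation}
\label{eq:three}
\mm\leq-\frac{1-h}2\alpha,\qquad\mm\leq\delta\rho-\frac{1-h}2\alpha-h\sigma,\qquad\mm\leq\frac\delta2\beta-\frac\sigma9
\end{equation}
holds. Consider the maximizing split in \eqref{eq:m}. If both $L_i\leq h$, we get the first bound. If both $L_i>h$, we get the second, using $\beta\leq\rho-\alpha-\kappa$. It remains to treat the case where $L_i\leq h$ for exactly one $i$. Using $\alpha+\beta+\kappa+\sigma\leq1$, we then have
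\begin{equation}
\label{eq:half}
\mm\leq\frac{1-h}2(\beta-\upsilon)+10\delta\upsilon+\frac h2\kappa-\frac h2\sigma-\frac{E_i}2.
\end{equation}
If $\upsilon_0>\beta/2$, both sides have size at least $\beta-\upsilon_0$, so
\[E_i\geq\tfrac34(\beta-\upsilon_0+\kappa)+\tfrac14(0.003\,\upsilon_0),\]
and \eqref{eq:half} gives $\mm\leq-\frac h2\sigma$. Otherwise, the greedy choice of sides gives $|\beta_1-\beta_2|\leq\frac12\max(\sigma,\upsilon)$. Indeed, the difference is at most the size of the largest kept prime, and at most that of the second largest if the largest is an R-prime. So $E_i\geq\frac12\beta-\frac14(\sigma+\upsilon)+\kappa$, and \eqref{eq:half} gives the third bound.

Each bound in \eqref{eq:three} implies $\mm\leq\delta\rho$. If $\alpha\geq2\delta$, each implies $\mm+\delta\sigma\leq h\delta$, where in the third we use $\beta\leq1-\alpha$. If $\alpha<2\delta$, the three bounds show that $h\mm+(1-h)\mt$ is at most
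\[(1-h)\delta^2,\qquad h\delta\rho+(1-h)\delta^2-h^2\sigma,\qquad\Gamma-h\sigma/9\]
respectively. All of these are at most $\Gamma\rho$.
\end{proof}

We can now finish the proof. Bound the minimum in \eqref{eq:two} by the geometric mean with weights $h$ and $1-h$. By Lemma \ref{lem:node}, an upper node then contributes at most $n_v^{\Gamma\rho}$. The lower nodes form complete subtrees, whose roots $v$ have $\alpha\geq2\delta$. The descendants of such a root contribute at most $n_v^{\delta\sigma}$, so the whole subtree contributes at most $n_v^\Gamma$. By \eqref{eq:total}, the product of all these contributions is $O(x^\Gamma)$. Summing over the types, we conclude that, outside an event of probability $x^{-19}$,
\[|B(I)|\leq x^{h/2+\Gamma+O(c)}=x^{\frac14-\frac12\delta^2+\delta^3+O(c)}\leq x^\theta,\]
provided that $c$ is small enough. This proves Proposition \ref{prop:pointwise}. \qed

\end{document}
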